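\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\NEG}{\tilde{\neg}}
\newcommand{\AND}{\mathbin{\hat{\wedge}}}
\newcommand{\OR}{\mathbin{\check{\vee}}}
\newcommand{\TOP}{\hat{\top}}
\newcommand{\BOT}{\check{\bot}}
\newcommand{\TRA}{\mathbin{\check{\vartriangleright}}}
\newcommand{\BTRA}{\mathbin{\check{\blacktriangleright}}}
\newcommand{\TAND}{\mathbin{\hat{\blacktriangle}}}
\newcommand{\tra}{\vartriangleright}
\newcommand{\yni}{{\ni}}
\newcommand{\nni}{{\not\ni}}
\newcommand{\cl}{\mathrel{\#}}
\newcommand{\tS}{\mathsf{S}}
\newcommand{\tN}{\mathsf{N}}
\newcommand{\LL}{\mathbf{L}_\Sigma}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\ov}{\overline}

\begin{document}
\title{Display calculi for non-normal logics:\\ a direct semantic proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Display calculi for non-normal logics}
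\institute{}
\maketitle

\begin{abstract}
We give a short, self-contained proof of soundness, completeness, conservativity, cut elimination and the subformula property for the display calculi of Chen, Greco, Palmigiano and Tzimoulis for monotone modal logic, conditional logic and their analytic extensions. It uses two frames of maximal consistent sets, and needs no duality theory, correspondence algorithm or cut-elimination metatheorem. We also show that a stronger reading of completeness fails for the monotone calculi, and we give additional rules that restore it.
\keywords{Monotone modal logic \and Conditional logic \and Display calculi \and Semantic cut elimination.}
\end{abstract}

\section{Introduction}
A modal connective is \emph{non-normal} when it need not distribute over joins or meets in some argument. Two standard examples are the operator $\nabla$ of monotone modal logic and the binary operator $>$ of the conditional logic CK \cite{chellas}. Both decompose into normal operators once neighbourhoods are treated as points of a second sort (cf.~\cite{kw,hansen} for $\nabla$). Chen, Greco, Palmigiano and Tzimoulis \cite{cgpt} use this decomposition to design two-sorted display calculi for these logics and for their analytic axiomatic extensions. Their main result is that the calculi are sound, complete and conservative, and have cut elimination and the subformula property.

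The proof in \cite{cgpt} relates four kinds of frames and algebras by dualities and representations. It runs the algorithm ALBA on each axiom, derives the axioms one at a time, and invokes the general theory of proper display calculi \cite{belnap,multi,tool}. That theory also provides uniform derivations of axioms \cite{syntactic} and an algebraic proof of cut elimination \cite{algebraic}, and it relies on algorithmic correspondence and canonicity to connect rules with axioms. The cut-free calculi of e.g.~\cite{ps,lp} concern the same logics, but do not yield cut elimination for the display calculi.

We replace this apparatus with three observations.
\begin{itemize}
\item[(a)] Up to display, a sequent says that a term built from conjunctions and diamonds is empty. The maximal sets of terms that cannot be refuted \emph{without cut} form a Kripke frame on which all the rules are sound. This gives completeness and cut elimination together.
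\item[(b)] Each axiom constrains its variables only through inclusions in Boolean formulas. These can be solved one point at a time, so the rule of an axiom is read off from its classically inconsistent sets of labels. This gives soundness.
\item[(c)] The maximal consistent sets of the Hilbert system, with the \emph{formulas} as neighbourhoods, form a second frame. A retraction onto finitely many points shows that it validates the axioms. This gives conservativity.
\end{itemize}
The only outside tools are classical propositional logic and Zorn's lemma. The arguments do not depend on the particular axioms.

Several ideas are borrowed. Proving cut elimination by a countermodel goes back to Sch\"utte \cite{schutte}, and one-sided display calculi appear in \cite{gpt}. The link between structural rules and positive modal terms is Kracht's \cite{kracht}, and Lemma~\ref{lem:directed} is a version of Esakia's lemma, as used for Sahlqvist's theorem in \cite{sv}. Step (b) is close to the conversion of shallow axioms into sequent rules in \cite{schroder,shallow}. Step (c) and Appendix~\ref{app:positional} adapt the finite partitions used by Lewis \cite{lewis} for non-iterative logics; see also \cite{fs}.

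One point about the statement needs care. In \cite{cgpt}, completeness is established by deriving the translations of the Hilbert axioms and rules. We prove this, and also completeness with respect to frames. For conditional logic it follows that the translation of every theorem is derivable. For the monotone calculi this last assertion is \emph{false}: the basic calculus does not derive the translation of $\nabla p\vdash\nabla p$. Appendix~\ref{app:positional} gives counterexamples and a repair. All our references to \cite{cgpt} are to the arXiv version of September 2020.

\paragraph{Structure of the paper.} Section~\ref{sec:prelim} recalls the logics and the calculi. Sections~\ref{sec:semantic} and~\ref{sec:rules} carry out (a) and (b). Section~\ref{sec:properties} states the main theorem and completes its proof with (c), and Section~\ref{sec:conclusions} concludes. Appendix~\ref{app:corr} treats the frame correspondences listed in \cite{cgpt}.

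\section{Preliminaries}\label{sec:prelim}
\paragraph{Notation.} We write $U^c$ for a complement, $\ov U$ for a tuple, and $\ov U{}^i$ for that tuple without its $i$th entry. A symbol $r$ interpreted by a $k$-ary relation $R_r$ gives $k$ operations on sets,
\[ r_i(\ov U{}^i):=\{u_i\mid R_r(u_1,\dots,u_k)\text{ for some }u_j\in U_j\ (j\neq i)\}. \]
They preserve arbitrary unions in each argument.

\subsection{Logics, frames and translations}
\paragraph{Syntax.} Formulas $\varphi,\psi,\chi$ are built from variables by $\top,\bot,\neg,\wedge$ and either $\nabla$ (the \emph{monotone case}) or $>$ (the \emph{conditional case}). The letter $\beta$ denotes Boolean formulas. An axiom is a sequent $\varphi\vdash\psi$, read as $\varphi\to\psi$. For a set $\Sigma$ of axioms, the logic $\LL$ is generated from $\Sigma$ and the tautologies by modus ponens, substitution, and either the rule M or the rules RCEA and RCK$_n$ ($n\geq0$), which are respectively
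\[
\frac{\varphi\to\psi}{\nabla\varphi\to\nabla\psi}\qquad
\frac{\varphi\leftrightarrow\psi}{(\varphi>\chi)\leftrightarrow(\psi>\chi)}\qquad
\frac{\bigwedge_{i\le n}\varphi_i\to\psi}{\bigwedge_{i\le n}(\chi>\varphi_i)\to(\chi>\psi)}.
\]
The two-sorted languages have formulas $A$ of type $\tS$ and $\alpha$ of type $\tN$. Type $\tS$ contains the variables and is closed under $\top,\bot,\neg,\wedge$. In the monotone case it also contains $\langle\nu\rangle\alpha$ and $[\nu^c]\alpha$, where $\alpha::=[\yni]A\mid\langle\nni\rangle A$. In the conditional case it contains $\alpha\tra A$, where $\alpha::=[\yni]A\mid[\nni\rangle A\mid\alpha\wedge\alpha$. Below, $A,B$ range over both types, and types are left implicit.

\paragraph{Frames.} A \emph{frame} consists of sets $W_\tS,W_\tN$, possibly empty, relations $R_\yni,R_\nni\subseteq W_\tN\times W_\tS$, and either $R_\nu,R_{\nu^c}\subseteq W_\tS\times W_\tN$ or $R_f\subseteq W_\tS\times W_\tN\times W_\tS$. The relations are arbitrary. A valuation sends variables to subsets of $W_\tS$, and extends to a map $\sem{\cdot}$ on formulas by the Boolean operations and
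\[
\begin{array}{lll}
\langle\nu\rangle U=\nu_1(U),\qquad & [\nu^c]U=\nu^c_1(U^c)^c,\qquad & [\yni]U=\yni_1(U^c)^c,\\[2pt]
\langle\nni\rangle U=\nni_1(U), & [\nni\rangle U=\nni_1(U)^c, & U\tra U'=f_1(U,U'^c)^c.
\end{array}
\]
The sign $\vdash$ is read as inclusion, and a sequent is \emph{valid} on a frame if it is true under all valuations. The perfect heterogeneous algebras of \cite{cgpt} are exactly the powerset algebras of these frames, since an operation preserving all unions is determined by its values on singletons.

\paragraph{Translation.} The maps $\tau_1,\tau_2$ fix variables and constants and commute with $\wedge$. Moreover,
\begin{gather*}
\tau_i(\neg\varphi)=\neg\tau_{3-i}(\varphi),\quad
\tau_1(\nabla\varphi)=\langle\nu\rangle[\yni]\tau_1(\varphi),\quad
\tau_2(\nabla\varphi)=[\nu^c]\langle\nni\rangle\tau_2(\varphi),\\
\tau_i(\varphi>\psi)=([\yni]\tau_i(\varphi)\wedge[\nni\rangle\tau_i(\varphi))\tra\tau_i(\psi).
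\end{gather*}
So $\tau_1=\tau_2$ in the conditional case. The translation $\tau(\varphi\vdash\psi)$ is $\tau_1(\varphi)\vdash\tau_2(\psi)$.

\subsection{The display calculi}
Structures $X,Y,Z$ are built from formulas by $\TOP,\BOT,\AND,\OR,\NEG$, in both types, and by the modal structural connectives below. Connectives with a hat occur in precedent position, and those with a check in succedent position. Position is reversed by $\NEG$, $[\check\nni\rangle$, $[\check{\notin}\rangle$, and in the first argument of $\TRA$ and $\BTRA$.\footnote{The grammars in \cite{cgpt} do not enforce this convention. No rule decomposes a misplaced structure, so one can treat it as an atom, true everywhere in precedent position and nowhere in succedent position. The proofs then apply unchanged. We also correct evident misprints in the exchange and associativity rules.}

Both \emph{basic calculi} have the axioms $p\vdash p$, $\TOP\vdash\top$ and $\bot\vdash\BOT$. In each type they have Cut on formulas, and the unit, weakening, contraction, exchange and associativity rules for $\AND$ on the left and $\OR$ on the right. Writing $\Leftrightarrow$ for an invertible rule, they also have
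\begin{gather*}
\NEG X\vdash Y\Leftrightarrow\NEG Y\vdash X,\qquad X\vdash\NEG Y\Leftrightarrow Y\vdash\NEG X,\qquad X\vdash Y\Leftrightarrow\NEG Y\vdash\NEG X,\\
X\AND Y\vdash Z\Leftrightarrow Y\vdash\NEG X\OR Z,\qquad X\vdash Y\OR Z\Leftrightarrow\NEG Y\AND X\vdash Z.
\end{gather*}
The modal display rules are $\langle\hat\in\rangle X\vdash Y\Leftrightarrow X\vdash[\check\yni]Y$ and, in the monotone case,
\begin{gather*}
\langle\hat\nu\rangle X\vdash Y\Leftrightarrow X\vdash[\check\nu^{-1}]Y,\qquad
\langle(\hat\nu^c)^{-1}\rangle X\vdash Y\Leftrightarrow X\vdash[\check\nu^c]Y,\\
\langle\hat\nni\rangle X\vdash Y\Leftrightarrow X\vdash[\check{\notin}]Y,
\end{gather*}
or, in the conditional case,
\[
X\vdash[\check{\notin}\rangle Y\Leftrightarrow Y\vdash[\check\nni\rangle X,\qquad
Y\TAND X\vdash Z\Leftrightarrow X\vdash Y\TRA Z\Leftrightarrow Y\vdash X\BTRA Z.
\]
The logical rules are of two kinds. A \emph{replacement} rule applies when a side of a sequent is the structural counterpart of $\neg$, $\wedge$ or a modal connective, applied to formulas. It replaces that side with the corresponding formula. The \emph{tonicity} rules are, for $\Diamond\in\{\langle\nu\rangle,\langle\nni\rangle\}$ and $\Box\in\{[\nu^c],[\yni]\}$,
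\begin{gather*}
\frac{X\vdash A\quad Y\vdash B}{X\AND Y\vdash A\wedge B}\qquad
\frac{X\vdash A}{\hat\Diamond X\vdash\Diamond A}\qquad
\frac{A\vdash X}{\Box A\vdash\check\Box X}\\[4pt]
\frac{X\vdash A}{[\nni\rangle A\vdash[\check\nni\rangle X}\qquad
\frac{X\vdash A\quad B\vdash Y}{A\tra B\vdash X\TRA Y}.
\end{gather*}
On a frame, a structural connective denotes its logical counterpart, or the adjoint prescribed by its display rule. A rule is \emph{sound} on a frame if every assignment of subsets to its variables that makes the premises true makes the conclusion true.

An \emph{analytic rule} is built from structural variables and structural connectives, in such a way that each of its variables occurs exactly once in the conclusion and has the same position throughout the rule.

\section{Semantic analysis}\label{sec:semantic}
In this section $\DD$ is a basic calculus extended with any set of analytic rules.

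\subsection{Sequents as terms}
The operations $r_i$ on sets are expressed by the following precedent structures, which we denote by the same symbols.
\[
\begin{array}{l|l|l|l}
r & \ r_1 & \ r_2 & \ r_3\\ \hline
\nu & \ \langle\hat\nu\rangle X & \ \NEG[\check\nu^{-1}]\NEG X\ &\\
\nu^c & \ \NEG[\check\nu^c]\NEG X & \ \langle(\hat\nu^c)^{-1}\rangle X &\\
\yni & \ \NEG[\check\yni]\NEG X & \ \langle\hat\in\rangle X &\\
\nni\text{ (monotone)} & \ \langle\hat\nni\rangle X & \ \NEG[\check{\notin}]\NEG X &\\
\nni\text{ (conditional)}\ & \ \NEG[\check\nni\rangle X & \ \NEG[\check{\notin}\rangle X &\\
f\text{ (arguments $X,Y$)}\ & \ \NEG(X\TRA\NEG Y)\ & \ \NEG(X\BTRA\NEG Y)\ & \ Y\TAND X
\end{array}
\]
The structures $A$ and $\NEG A$ are \emph{opposite literals}; we write $\ell^*$ for the opposite of $\ell$. \emph{Terms} are built from literals by the \emph{operations} $\TOP$, $\AND$ and $r_i$. \emph{Schemes} $t(\ov x)$ are built in the same way from variables. A scheme is \emph{linear} if each $x_j$ occurs in it exactly once; it then preserves unions in each variable.

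A term $X$ is \emph{refutable} if $X\vdash\BOT$ has a \emph{cut-free} derivation in $\DD$. We write $X\cl Y$ if $X\AND Y$ is refutable, and $X\preceq Y$ if $Y\cl Z$ implies $X\cl Z$ for all terms $Z$.

Each formula other than a variable has a literal $\ell$ with an \emph{unfolding} $o(\ell_1,\dots,\ell_n)$, where the $\ell_j$ are literals of its immediate subformulas:
\[
\begin{array}{llll}
\top\mapsto\TOP, & \NEG\bot\mapsto\TOP, & \neg A\mapsto\NEG A, & A\wedge B\mapsto A\AND B,\\[2pt]
\multicolumn{2}{l}{\langle\nu\rangle A\mapsto\nu_1(A),} & \NEG[\nu^c]A\mapsto\nu^c_1(\NEG A),\quad & \NEG[\yni]A\mapsto\yni_1(\NEG A),\\[2pt]
\multicolumn{2}{l}{\langle\nni\rangle A\mapsto\nni_1(A),} & \NEG[\nni\rangle A\mapsto\nni_1(A), & \NEG(A\tra B)\mapsto f_1(A,\NEG B).
\end{array}
\]
For $\neg A$, the operation $o$ is the identity. A literal and its unfolding have the same value in every model.

\begin{lemma}\label{lem:terms}
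\begin{enumerate}
\item Every sequent is interderivable without Cut with a sequent $X\vdash\BOT$, where $X$ is a term, and the two are true in the same models. Likewise, every analytic rule takes the form $t_1,\dots,t_m\,/\,t$, where $t(\ov x)$ is linear, the $t_i$ are schemes in $\ov x$, and `${\vdash}\,\BOT$' is omitted.
\item Refutability of a conjunction depends only on its set of conjuncts, and persists when that set grows.
\item Whether $X_i\cl r_i(\ov X{}^i)$ holds does not depend on $i$.
\item We have $p\cl\NEG p$. If $\ell$ unfolds to $o(\ov\ell)$, then $\ell\preceq o(\ov\ell)$; and if $X_j\cl\ell_j^*$ for all $j$, then $o(\ov X)\cl\ell^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Boolean rules give
\begin{equation}\label{eq:sides}
X\vdash Y\Leftrightarrow X\AND\NEG Y\vdash\BOT,\qquad X\vdash\NEG Y\Leftrightarrow X\AND Y\vdash\BOT.
\end{equation}
They also interchange $\NEG\NEG X$ with $X$, $\NEG\BOT$ with $\TOP$, and $\NEG(X\OR Y)$ with $\NEG X\AND\NEG Y$ when these form a side of a sequent. They therefore do so anywhere, since any substructure can be displayed as a side. Every modal structural connective occurs in the table, so pushing $\NEG$ inwards turns $X\AND\NEG Y$ into a term. For a rule, first substitute $\NEG x$ for each succedent variable. This proves 1.

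Item 2 restates the structural rules for $\AND$. By \eqref{eq:sides}, item 3 restates the modal display rules. In item 4, $p\cl\NEG p$ is the identity axiom, the next claim is the replacement rule, and the last is the tonicity rule. For example, $X\cl\NEG A$ and $Y\cl B$ mean $X\vdash A$ and $B\vdash\NEG Y$; these give $A\tra B\vdash X\TRA\NEG Y$, that is, $f_1(X,Y)\cl A\tra B$. For the constants use weakening and their axioms, and for $\neg$ use its two replacement rules.\qed
\end{proof}

By item 2, $X\AND Y$ lies below $X$ and $Y$ in the preorder $\preceq$, and every term below a refutable term is refutable. All operations are monotone for $\preceq$, since items 2 and 3 allow any argument to be isolated on one side of $\cl$.

\subsection{The cut-free canonical frame}
A \emph{world} is a maximal set of terms of one type in which no finite conjunction, including the empty one $\TOP$, is refutable. By maximality, a world $u$ contains $\TOP$, is closed under $\AND$, and satisfies
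\begin{equation}\label{eq:max}
Y\notin u\quad\text{iff}\quad X\cl Y\text{ for some }X\in u.
\end{equation}
In particular, $u$ is upward closed under $\preceq$.

For a set $F$ of terms of one type, let $|F|$ be the set of worlds including $F$, and let $|X|:=|\{X\}|$. Call $F$ \emph{directed} if it is nonempty and any two of its members have a lower bound in $F$. Worlds are directed. By contraction and Zorn's lemma,
\begin{equation}\label{eq:zorn}
\text{for directed }F,\quad |F|=\emptyset\ \text{ iff }\ F\text{ has a refutable member.}
\end{equation}
For a scheme $t$, put $t(\ov F):=\{t(\ov X)\mid X_j\in F_j\text{ for all }j\}$. By monotonicity, this set is directed if the $F_j$ are.

Call $\ov F$ \emph{$r$-compatible} if there are no $X_j\in F_j$ with $X_i\cl r_i(\ov X{}^i)$; the choice of $i$ is immaterial. The \emph{canonical frame} has the worlds as points, and $R_r(\ov u)$ holds iff $\ov u$ is $r$-compatible. By \eqref{eq:max}, this means $r_i(\ov u{}^i)\subseteq u_i$.

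\begin{lemma}\label{lem:directed}
For every scheme $t$ and directed sets $F_1,\dots,F_n$, the canonical frame satisfies $|t(\ov F)|=t(|F_1|,\dots,|F_n|)$.
\end{lemma}
\begin{proof}
For variables, $\TOP$ and $\AND$ this is clear. For $r_i$, the inclusion $\supseteq$ follows from the definition of $R_r$. Conversely, let $u_i$ be a world including $r_i(\ov F{}^i)$, and put $F_i:=u_i$. Then $\ov F$ is $r$-compatible. For any $j\neq i$, the directed set $F_j\AND r_j(\ov F{}^j)$ has no refutable member, so it lies in a world $u_j$. This world includes both $F_j$ and $r_j(\ov F{}^j)$, so replacing $F_j$ with $u_j$ preserves compatibility. Doing this for each $j\ne i$ in turn gives $R_r(\ov u)$ with $u_j\in|F_j|$.

Finally, let $t=o(t_1,\dots,t_m)$. By directedness, each member of the set $o(t_1(\ov F),\dots,t_m(\ov F))$ lies above a member of its subset $t(\ov F)$. The two sets thus lie in the same worlds, and induction applies.\qed
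\end{proof}

\begin{proposition}\label{prop:cutfree}
A sequent that is valid on every frame on which the added rules of $\DD$ are sound has a cut-free derivation in $\DD$.
\end{proposition}
\begin{proof}
We first show that each added rule $t_1,\dots,t_m\,/\,t$ is sound on the canonical frame. Suppose that all $t_i(\ov U)$ are empty and $t(\ov U)$ is not. By linearity, $t$ is nonempty on some singletons $\{u_j\}\subseteq U_j$. Since $|u_j|=\{u_j\}$, Lemma~\ref{lem:directed} and \eqref{eq:zorn} show that each $t_i(\ov u)$ has a refutable member, while $t(\ov u)$ has none. Taking conjunctions in each $u_j$, we find a single tuple $\ov X$ with $X_j\in u_j$ for which all $t_i(\ov X)$ are refutable. The rule then refutes $t(\ov X)$, a contradiction.

Now take the valuation $p\mapsto|p|$. We claim that $|X|\subseteq\sem X$ for every term $X$. By Lemma~\ref{lem:directed} it suffices to treat literals, which we do by induction on the formula. The claim holds for $p$ by definition, and for $\NEG p$ because $p\cl\NEG p$. Let $\ell$ unfold to $o(\ov\ell)$. Then
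\[ |\ell|\subseteq|o(\ov\ell)|=o(|\ell_1|,\dots,|\ell_n|)\subseteq o(\sem{\ell_1},\dots,\sem{\ell_n})=\sem\ell. \]
For $\ell^*$, suppose $u\notin\sem{\ell^*}$. Then $u\in\sem\ell$, so $u\in o(\{u_1\},\dots,\{u_n\})$ for some $u_j\in\sem{\ell_j}$. By induction $\ell_j^*\notin u_j$, so $X_j\cl\ell_j^*$ for some $X_j\in u_j$. Now $o(\ov X)\in u$ by Lemma~\ref{lem:directed}, and $o(\ov X)\cl\ell^*$ by Lemma~\ref{lem:terms}.4. Hence $\ell^*\notin u$, which proves the claim.

If $X$ is not refutable, then $\emptyset\neq|X|\subseteq\sem X$, so $X\vdash\BOT$ fails on the canonical frame. Lemma~\ref{lem:terms}.1 concludes the proof.\qed
\end{proof}

\section{Correspondence between axioms and rules}\label{sec:rules}
\begin{definition}
In the monotone case, an axiom is \emph{simple} if it has no nested $\nabla$. In the conditional case, $\varphi\vdash\psi$ is \emph{simple} if every conditional in $\varphi\wedge\neg\psi$ has a Boolean antecedent and lies under an odd number of negations. A set of analytic rules \emph{corresponds} to $\Sigma$ if the frames on which all these rules are sound are exactly those validating $\tau(\Sigma)$.
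\end{definition}

A \emph{test} $G$ with \emph{label} $\beta$ is one of the expressions $\beta$, $[\yni]\beta$, $[\nni]\beta$. The last denotes the set of points all of whose $R_\nni$-successors satisfy $\beta$. Let $z_G(x)$ be $x$, $\yni_2(x)$ or $\nni_2(x)$ respectively, so that
\begin{equation}\label{eq:test}
U\subseteq\sem G\quad\text{iff}\quad z_G(U)\subseteq\sem\beta.
\end{equation}
A \emph{pattern} is an expression $t(G_1,\dots,G_n)$, where $t$ is linear and the $G_i$ are tests.

The sequent $\tau(\varphi\vdash\psi)$ fails exactly at the points satisfying $\tau_1(\varphi\wedge\neg\psi)$. For a simple axiom, push negations inwards using the equivalences
\begin{gather*}
\tau_1(\nabla\beta)\equiv\nu_1([\yni]\beta),\qquad \tau_1(\neg\nabla\beta)\equiv\nu^c_1([\nni]\neg\beta),\\
\tau_1(\neg(\beta>\chi))\equiv f_1([\yni]\beta\wedge[\nni]\neg\beta,\ \tau_1(\neg\chi)),
\end{gather*}
and pull disjunctions out. This produces finitely many \emph{patterns of the axiom}. In every model, their union is the set of points at which the translated axiom fails.

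The \emph{rule of a pattern} $t(\ov G)$ with labels $\beta_i$ has conclusion $t(\ov x)$. It has one premise $\hat\bigwedge_{i\in I}z_{G_i}(x_i)$ for each minimal set $I$ such that $\{\beta_i\mid i\in I\}$ is classically unsatisfiable. This rule is analytic.

\begin{lemma}\label{lem:rules}
The rule of a pattern is sound on a frame iff the pattern is empty under every valuation. Hence the rules of the patterns of a set $\Sigma$ of simple axioms correspond to $\Sigma$.
\end{lemma}
\begin{proof}
The premises are all empty on sets $\ov U$ iff, for each $w\in W_\tS$, the set $\{\beta_i\mid w\in z_{G_i}(U_i)\}$ is satisfiable. A valuation can be chosen independently at each $w$. So, by \eqref{eq:test}, this happens iff some valuation gives $U_i\subseteq\sem{G_i}$ for all $i$. As $t$ is monotone, it is empty on all such $\ov U$ iff $t(\sem{G_1},\dots,\sem{G_n})$ is always empty.\qed
\end{proof}

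The next table applies this to the nine analytic axioms of \cite{cgpt}. Juxtaposition stands for $\AND$, we write $a^\in:=\yni_2(a)$ and $a^{\notin}:=\nni_2(a)$, and tests are listed in the order in which their variables occur in the conclusion.
\begin{center}\footnotesize
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l@{\ \ }l@{\quad}l@{\quad}l@{\quad}l}
& Axiom & Conclusion & Tests & Premises\\ \hline
N & $\top\vdash\nabla\top$ & $\nu^c_1(a)$ & $[\nni]\bot$ & $a^{\notin}$\\
P & $\top\vdash\neg\nabla\bot$ & $\nu_1(a)$ & $[\yni]\bot$ & $a^\in$\\
C & $\nabla p\wedge\nabla q\vdash\nabla(p\wedge q)$ & $\nu_1(a)\nu_1(b)\nu^c_1(c)$ & $[\yni]p,[\yni]q,$ & $a^\in b^\in c^{\notin}$\\
& & & $[\nni]\neg(p\wedge q)$ &\\
T & $\nabla p\vdash p$ & $\nu_1(a)x$ & $[\yni]p,\neg p$ & $a^\in x$\\
D & $\nabla p\vdash\neg\nabla\neg p$ & $\nu_1(a)\nu_1(b)$ & $[\yni]p,[\yni]\neg p$ & $a^\in b^\in$\\ \hline
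ID & $\top\vdash p>p$ & $f_1(ab,x)$ & $[\yni]p,[\nni]\neg p,\neg p$ & $a^\in b^{\notin},\ a^\in x$\\
CS & $p\wedge q\vdash p>q$ & $f_1(ab,x)yz$ & $[\yni]p,[\nni]\neg p,\neg q,$ & $a^\in b^{\notin},\ b^{\notin}y,$\\
& & & $p,q$ & $xz$\\
CEM & $\top\vdash(p>q)\vee(p>\neg q)$ & $f_1(ab,x)f_1(cd,y)$ & $[\yni]p,[\nni]\neg p,\neg q,$ & $a^\in b^{\notin},\ a^\in d^{\notin},$\\
& & & $[\yni]p,[\nni]\neg p,q$ & $c^\in b^{\notin},\ c^\in d^{\notin},\ xy$\\
CN & $\top\vdash(p>q)\vee(q>p)$ & $f_1(ab,x)f_1(cd,y)$ & $[\yni]p,[\nni]\neg p,\neg q,$ & $a^\in b^{\notin},\ a^\in y,$\\
& & & $[\yni]q,[\nni]\neg q,\neg p$ & $c^\in d^{\notin},\ c^\in x$
\end{tabular}
\end{center}
These are exactly the nine rules of \cite[Section 6]{cgpt}, in the form given by Lemma~\ref{lem:terms}.1. For instance, rule T there passes from $\Gamma\vdash[\check\yni]X$ to $\langle\hat\nu\rangle\Gamma\vdash X$; take $\Gamma=a$ and $X=\NEG x$.

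\begin{remark}
The general extensions in \cite{cgpt} are also covered. They use axioms whose translations are \emph{analytic inductive}, and the corresponding analytic rules supplied by ALBA. Such axioms are simple. Indeed, in the terminology of \cite[Appendix A]{cgpt}, no node that is only Skeleton may occur in the scope of a node that is only PIA. Each $\nabla$ translates into a node of the first kind followed by one of the second, which excludes nesting. A conditional under an even number of negations gives the forbidden pair $+{\tra}$, $-[\yni]$. An antecedent is copied with both signs, and so cannot contain a conditional. This remark only serves to identify those calculi as instances of the theorem below.
\end{remark}

\section{Properties}\label{sec:properties}
\begin{theorem}\label{thm:main}
Let $\Sigma$ be a set of simple axioms, and let $\DD$ extend the basic calculus with any set of analytic rules corresponding to $\Sigma$.
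\begin{enumerate}
\item \emph{Soundness.} The rules of $\DD$ are sound on all frames validating $\tau(\Sigma)$, that is, on all perfect heterogeneous algebras validating $\tau(\Sigma)$.
\item \emph{Completeness.} Every sequent valid on all these frames is derivable. In particular, $\DD$ derives all instances of $\tau(\Sigma)$, and the translations of the rules M, or RCEA and RCK$_n$. In the conditional case, it derives $\tau(\varphi\vdash\psi)$ whenever $\varphi\to\psi\in\LL$.
\item \emph{Cut elimination and subformula property.} Every derivable sequent has a cut-free derivation, and such a derivation contains only subformulas of formulas of that sequent.
\item \emph{Conservativity.} If $\DD$ derives $\tau(\varphi\vdash\psi)$, then $\varphi\to\psi\in\LL$.
\end{enumerate}
\end{theorem}

\subsection{Soundness}
The basic rules express Boolean laws, adjunctions and monotonicity, and so are sound on every frame. The added rules are sound because they correspond to $\Sigma$. For the rules in the table, this is Lemma~\ref{lem:rules}.

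\subsection{Completeness and cut elimination}
By Proposition~\ref{prop:cutfree}, a sequent valid on all frames for $\tau(\Sigma)$ has a cut-free derivation. By soundness, this applies to every derivable sequent. In every rule except Cut, each formula in a premise is a subformula of one in the conclusion. This proves item 3 and the first assertion of item 2.

Instances of $\tau(\Sigma)$ are valid, hence derivable. As in \cite{cgpt}, the translation of M passes from $A\vdash B$ to $\langle\nu\rangle[\yni]A\vdash\langle\nu\rangle[\yni]B$. Both it and the translation of RCEA follow by alternating tonicity and replacement. For RCK$_n$, cut the premise against the valid sequent $\alpha\TAND\bigwedge_i(\alpha\tra A_i)\vdash\bigwedge_iA_i$, then display and replace.

Finally, on any frame for the conditional case, $([\yni]U\cap[\nni\rangle U)\tra U'$ preserves intersections in $U'$. The formulas whose translations are valid on that frame are therefore closed under all the Hilbert rules. So $\tau(\varphi\vdash\psi)$ is valid on the frames for $\tau(\Sigma)$ whenever $\varphi\to\psi\in\LL$.

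\subsection{Conservativity}
Let $W_\tS$ be the set of maximal $\LL$-consistent sets of formulas, and let $W_\tN$ be the set of formulas. Put $W_\varphi:=\{w\mid\varphi\in w\}$, and call these sets \emph{definable}. They form a Boolean algebra that separates points, and $W_\varphi\subseteq W_\psi$ iff $\varphi\to\psi\in\LL$. Define a frame $\mathbb H$ by
\begin{gather*}
\chi R_\yni w\text{ iff }\chi\in w,\qquad \chi R_\nni w\text{ iff }\chi\notin w,\\
wR_\nu\chi\text{ iff }\nabla\chi\in w,\qquad wR_{\nu^c}\chi\text{ iff }\nabla\chi\notin w,\\
R_f(w,\chi,v)\text{ iff }\{\psi\mid(\chi>\psi)\in w\}\subseteq v.
\end{gather*}

\begin{lemma}\label{lem:henkin}
For any substitution $\sigma$, the valuation $p\mapsto W_{\sigma p}$ on $\mathbb H$ gives $\sem{\tau_i(\varphi)}=W_{\sigma\varphi}$ for $i=1,2$. Moreover, $\mathbb H$ validates $\tau(\Sigma)$.
\end{lemma}
\begin{proof}
The first claim is an induction on $\varphi$. In the monotone case, rule M gives
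\begin{align*}
w\in\langle\nu\rangle[\yni]W_\varphi&\ \text{ iff }\ \exists\chi\,(\nabla\chi\in w\text{ and }W_\chi\subseteq W_\varphi)\ \text{ iff }\ \nabla\varphi\in w,\\
w\in[\nu^c]\langle\nni\rangle W_\varphi&\ \text{ iff }\ \forall\chi\,(W_\varphi\subseteq W_\chi\Rightarrow\nabla\chi\in w)\ \text{ iff }\ \nabla\varphi\in w.
\end{align*}
In the conditional case, $[\yni]W_\varphi\cap[\nni\rangle W_\varphi$ consists of the $\chi$ with $W_\chi=W_\varphi$. By RCEA, these all give the same set $\{\psi\mid(\chi>\psi)\in w\}$. By RCK$_n$, this set is deductively closed, so it contains $\psi$ iff all its maximal consistent extensions do. Hence $([\yni]W_\varphi\cap[\nni\rangle W_\varphi)\tra W_\psi=W_{\varphi>\psi}$.

As $\LL$ is closed under substitution, $\tau(\Sigma)$ is true under all definable valuations. Suppose that a pattern $t(\ov G)$ of an axiom in $\Sigma$ is nonempty under some valuation $V$. By linearity, there are points $e_i\in\sem{G_i}_V$ with $t(\{e_1\},\dots,\{e_n\})\neq\emptyset$. Put $Z_i:=z_{G_i}(\{e_i\})$, so that $Z_i\subseteq\sem{\beta_i}_V$ by \eqref{eq:test}. If $e_i\in W_\tS$, then $Z_i=\{e_i\}$. If $e_i$ is a formula $\chi$, then $Z_i$ is $W_\chi$ or $W_{\neg\chi}$.

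Partition $W_\tS$ into finitely many definable cells, so that distinct points $e_i\in W_\tS$ lie in distinct cells and each $Z_i$ of the second kind is a union of cells. Choose a representative in each cell, taking $e_i$ if the cell contains it. Let $\pi$ send each point to the representative of its cell. Then $\pi(Z_i)\subseteq Z_i$ for all $i$.

The valuation $V'(p):=\pi^{-1}(V(p))$ is definable, since its values are unions of cells. As $\beta_i$ is Boolean,
\[ \sem{\beta_i}_{V'}=\pi^{-1}(\sem{\beta_i}_V)\supseteq Z_i. \]
So $e_i\in\sem{G_i}_{V'}$, and the pattern is nonempty under $V'$, a contradiction.\qed
\end{proof}

If $\DD$ derives $\tau(\varphi\vdash\psi)$, then this sequent is valid on $\mathbb H$ by soundness. The valuation $p\mapsto W_p$ gives $W_\varphi\subseteq W_\psi$, so $\varphi\to\psi\in\LL$. This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusions and further directions}\label{sec:conclusions}
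\paragraph{Present contributions.} The five properties of the calculi follow from two canonical frames and a pointwise choice of valuation. The argument also shows that the derivable sequents depend only on the frames of the axioms, and not on which corresponding rules are chosen. Unlike Belnap's method, it supplies no reduction steps for removing cuts.

\paragraph{Iterated axioms.} Proposition~\ref{prop:cutfree} holds for all analytic rules, but axioms such as $\nabla p\vdash\nabla\nabla p$ are not simple. It would be interesting to extend the canonical frame to the higher-level rules that have been proposed for non-analytic inductive axioms in \cite{inception}.

\appendix
\section{Completeness under the positional translation}\label{app:positional}
In the monotone case, $\tau$ translates a formula differently on the two sides of $\vdash$, so Cut does not simulate modus ponens.

\begin{proposition}
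For every $\Sigma\subseteq\{\mathrm{N,P,C,T,D}\}$ there is a theorem $\varphi\to\psi$ of $\LL$ such that $\DD$ does not derive $\tau(\varphi\vdash\psi)$.
\end{proposition}
\begin{proof}
Let $W_\tS=\{0,1,2,3\}$ and $W_\tN=\mathcal P(W_\tS)$, with $R_\yni$ and $R_\nni$ given by membership and non-membership. Let $R_{\nu^c}=\{(0,\{0\})\}$.

If $\mathrm C\notin\Sigma$, take $R_\nu=R_{\nu^c}$. The translations of N, P, T and D are valid, but $\tau(\nabla p\vdash\nabla p)$ fails for $V(p)=\{0\}$.

If $\mathrm C\in\Sigma$, take $R_\nu=\{(0,\{i\}^c)\mid i=1,2,3\}$. These three sets contain $0$, and no intersection of two of them is included in $\{0\}$. So all five translations are valid. However, the translation of $\nabla p_1\wedge\nabla p_2\wedge\nabla p_3\vdash\nabla(p_1\wedge p_2\wedge p_3)$ fails for $V(p_i)=\{i\}^c$. In both cases, soundness gives the claim.\qed
\end{proof}

The remedy is to add the rules of some simple axioms that are already provable. This leaves $\LL$ unchanged, and Theorem~\ref{thm:main} still applies.

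\begin{proposition}
Suppose that $\Sigma$ is of one of the following kinds.
\begin{enumerate}
\item It arises from a subset of $\{\mathrm{N,P,C,T,D}\}$ by adding $\nabla p\vdash\nabla p$; if C is present, also $\bigwedge_{i\le n}\nabla p_i\vdash\nabla\bigwedge_{i\le n}p_i$; and if C and one of P, D are present, also $\bigwedge_{i\le n}\nabla p_i\vdash\neg\nabla\neg\bigwedge_{i\le n}p_i$, in both cases for all $n\geq1$.
\item It is a set of simple monotone axioms containing every simple sequent provable in $\LL$.
\end{enumerate}
Then $\DD$ derives $\tau(\varphi\vdash\psi)$ iff $\varphi\to\psi\in\LL$.
\end{proposition}
\begin{proof}
Fix a frame validating $\tau(\Sigma)$. It suffices to find a monotone operation $\nabla$ on $\mathcal P(W_\tS)$ that validates $\Sigma$ and satisfies
\begin{equation}\label{eq:sandwich}
\langle\nu\rangle[\yni]U\subseteq\nabla U\subseteq[\nu^c]\langle\nni\rangle U.
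\end{equation}
Then $\sem{\tau_1(\chi)}\subseteq\sem\chi\subseteq\sem{\tau_2(\chi)}$ by induction on $\chi$. So the translations of theorems are valid, and Theorem~\ref{thm:main} applies. We define $\mathcal N_w:=\{U\mid w\in\nabla U\}$ separately for each $w$.

1. Start with the upward closed family $\{U\mid w\in\langle\nu\rangle[\yni]U\}$. Add $W_\tS$ if $\mathrm N\in\Sigma$, and close under binary intersections if $\mathrm C\in\Sigma$. The result is upward closed. The right inclusion in \eqref{eq:sandwich} follows from the translations of N and of the first two kinds of added axioms. The initial family satisfies those of P, T, D that belong to $\Sigma$. These survive adding $W_\tS$, and T survives intersections. If C and one of P, D are present, the last kind of added axiom gives $\emptyset\notin\mathcal N_w$, hence both P and D.

2. Since the axioms are simple, all our requirements are propositional constraints on the unknowns `$U\in\mathcal N_w$'. By compactness, it suffices to meet those concerning a finite Boolean subalgebra $\mathbb B$ of $\mathcal P(W_\tS)$. Let its atoms be $U_1,\dots,U_n$. Choose Boolean formulas $\delta_1,\dots,\delta_n$ that are tautologically exclusive and exhaustive, and a valuation with $\sem{\delta_i}=U_i$. For $U\in\mathbb B$ put $\beta_U:=\bigvee_{U_i\subseteq U}\delta_i$.

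Let $\theta$ be the conjunction of the $\delta_i$ true at $w$, the $\nabla\beta_U$ with $w\in\langle\nu\rangle[\yni]U$, and the $\neg\nabla\beta_U$ with $w\notin[\nu^c]\langle\nni\rangle U$. Then $\tau_1(\theta)$ holds at $w$, so the simple sequent $\theta\vdash\bot$ is not in $\Sigma$. Hence $\theta$ lies in a maximal $\LL$-consistent set $\Phi$. Put $U\in\mathcal N_w$ iff $\nabla\beta_U\in\Phi$. This gives \eqref{eq:sandwich} at $w$, and monotonicity by M. The map $U\mapsto\beta_U$ is a Boolean homomorphism up to tautological equivalence, and $\beta_U\in\Phi$ iff $w\in U$. So a formula without nested $\nabla$ holds at $w$ under a valuation $V$ into $\mathbb B$ iff its instance under $p\mapsto\beta_{V(p)}$ lies in $\Phi$. Thus $\Sigma$ holds at $w$.\qed
\end{proof}

For $\Sigma\subseteq\{\mathrm{P,T,D}\}$, which includes the basic logic, one can instead keep the calculus and translate $\nabla$ by $\langle\nu\rangle[\yni]$ everywhere. That operation is monotone and validates $\Sigma$ on every frame for $\tau(\Sigma)$, which gives completeness for all theorems. Conservativity follows as in Lemma~\ref{lem:henkin}.

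\section{Correspondence on neighbourhood and selection frames}\label{app:corr}
Theorem 1 of \cite{cgpt} lists frame correspondents, which are there recovered by ALBA. They also follow directly from the truth conditions. Let $W\neq\emptyset$. On a monotone neighbourhood frame $(W,\nu)$ we have $\nabla X=\{w\mid X\in\nu(w)\}$, and on a selection frame $(W,f)$ we have $X>Y=\{w\mid f(w,X)\subseteq Y\}$. Each axiom below is valid iff its condition holds for all $w,X,Y$.
\begin{center}\footnotesize
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l@{\quad}l}
N & $W\in\nu(w)$\\
P & $\emptyset\notin\nu(w)$\\
C & $X,Y\in\nu(w)\Rightarrow X\cap Y\in\nu(w)$\\
T & $X\in\nu(w)\Rightarrow w\in X$\\
D & $X\in\nu(w)\Rightarrow X^c\notin\nu(w)$\\
4$'$: $\nabla p\to\nabla\nabla p$ & $X\in\nu(w)\Rightarrow\nabla X\in\nu(w)$\\
B: $p\to\nabla\neg\nabla\neg p$ & $w\in X\Rightarrow(\nabla(X^c))^c\in\nu(w)$\\
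ID & $f(w,X)\subseteq X$\\
CN & $f(w,X)\subseteq Y$ or $f(w,Y)\subseteq X$\\ \hline
5: $\neg\nabla\neg p\to\nabla\neg\nabla\neg p$ & $X\notin\nu(w)\Rightarrow(\nabla X)^c\in\nu(w)$\\
4: $\nabla\nabla p\to\nabla p$ & $X\in\nu(w)$ and $X\subseteq\nabla Y\Rightarrow Y\in\nu(w)$\\
CS & $w\in X\Rightarrow f(w,X)\subseteq\{w\}$\\
CEM & $f(w,X)$ has at most one element
\end{tabular}
\end{center}
Above the line, the condition is the truth clause with $X=V(p)$ and $Y=V(q)$. For 5, take $X=V(p)^c$. For 4, upward closure shows that $\nabla Y\in\nu(w)$ iff some $X\in\nu(w)$ is included in $\nabla Y$. For CS, the least relevant value of $q$ is $\{w\}$. For CEM, a set is included in $Y$ or in $Y^c$ for every $Y$ iff it has at most one element.

Three entries of the list in \cite{cgpt} need correction. The entry for CS omits the hypothesis $w\in X$, which does appear in the appendix of that paper. The entry for CN forces $f$ to be empty, although the one-point frame with $f(w,X)=X$ validates CN. The remaining axiom, $(\bot>\neg p)\to p$, is valid on no frame, as $V(p)=\emptyset$ shows.

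\end{document}
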